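# A short proof of the books-versus-triangles theorem near n/6

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ma and Wang proved the Conlon–Fox–Sudakov conjecture on books and triangles when the book number is at most $(1/6+\varepsilon)n$. We give a short, self-contained proof of a slightly stronger statement, including uniqueness of the extremal graph. The idea is to count triples that span an odd number of edges instead of counting triangles.

## 1. Introduction

The *book number* of a graph is the largest number of triangles sharing an edge. A *prism blow-up* is a graph with six parts $U_1,U_2,U_3,V_1,V_2,V_3$ in which, for $\{i,j,k\}=\{1,2,3\}$,
$$
N(u)=V_i\cup U_j\cup U_k\quad(u\in U_i),\qquad N(v)=U_i\cup V_j\cup V_k\quad(v\in V_i).
$$
For an integer $b$ with $n/6\le b<n/4$, let $S_{b,n}$ be the $n$-vertex prism blow-up in which $U_1,U_2,V_1,V_2$ have size $b$ and the sizes of $U_3,V_3$ differ by at most one. It has $\lfloor n^2/4\rfloor$ edges, book number $b$, and $b^2(n-4b)$ triangles.

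**Previous results.** Edwards, and independently Khadžiivanov and Nikiforov [4], proved that an $n$-vertex graph with more than $n^2/4$ edges has book number at least $n/6$. Mubayi [6] studied how many triangles such a graph must have when its book number is bounded.

Conlon, Fox and Sudakov [3] made the following conjecture for $n/6\le b<n/4$. Every $n$-vertex graph with at least $\lfloor n^2/4\rfloor$ edges and book number at most $b$, other than the balanced complete bipartite graph, has at least $b^2(n-4b)$ triangles, with equality only for $S_{b,n}$. They proved this for $b=n/6$ and for $0.2495n\le b<n/4$. Answering a question of theirs, Chen, Ma and Wang [2] proved it for $n/6\le b\le(1/6+\varepsilon)n$, where $\varepsilon>0$ is an absolute constant. To our knowledge, theirs is the only previous proof in this range.

**What is new.** We give a much shorter proof of the Chen–Ma–Wang theorem, in the following form.

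**Theorem 1.** *There is an absolute constant $\varepsilon>0$ with the following property. Let $n/6\le b\le(1/6+\varepsilon)n$. Let $G$ be a graph with $n$ vertices, $m\ge\lfloor n^2/4\rfloor$ edges, $t$ triangles and book number at most $b$, other than the balanced complete bipartite graph. Then*
$$
t\ \ge\ b^2(n-4b)+\frac n4\Big(m-\Big\lfloor \frac{n^2}{4}\Big\rfloor\Big),
$$
*with equality if and only if $b$ is an integer and $G\cong S_{b,n}$.*

The last term is nonnegative, so this contains the main theorem of [2] together with its equality case. The proof covers every $n$ and the endpoint $b=n/6$. The only result used without proof is Mantel's theorem: the balanced complete bipartite graph is the only triangle-free $n$-vertex graph with at least $\lfloor n^2/4\rfloor$ edges.

The proof in [2] establishes a stability theorem, sorts the exceptional vertices into three classes, and derives three inequalities in the six part sizes. It then analyses these inequalities by adjustment procedures and case distinctions. We also use stability, but two observations remove most of the work.

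1. A prism blow-up has exactly $a_1a_2a_3$ triples spanning an odd number of edges, where $a_i=|U_i|+|V_i|$. Counting these triples handles all exceptional vertices at once. It also replaces the six-variable analysis by the fact that $x^2(n-2x)$ has derivative zero at $x=n/3$.
2. All six parts can be read off from one well-chosen triangle, using the edges that lie in no triangle. This gives a short proof of stability.

**Borrowed ideas.** Inequality (2) below is due to Bollobás and Nikiforov [1], and we include a proof. Its use to obtain near-regularity, and the codegree estimates in Step 1 of Lemma 3, come from [3]. Step 5 of that lemma is similar to [2, Lemma 5.2]. The parity facts in Section 2 are standard in the theory of two-graphs [7]. The covering argument for the vertices of $R$ in Section 4 is the usual one for the multipartite example in coboundary expansion; see [5] for that example.

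**Notation.** We write $d(x,y)$ for the number of common neighbours of $x$ and $y$. The indices $i,j,k$ always satisfy $\{i,j,k\}=\{1,2,3\}$. Throughout, $\eta>0$ is a sufficiently small absolute constant, and $\varepsilon=\eta^5/36$. Constants in $O(\cdot)$ are absolute and do not depend on $\eta$. For numbers, $x\approx y$ means $|x-y|=O(\eta n)$. For sets, $A\approx B$ means that their symmetric difference has size $O(\eta n)$.

## 2. Odd triples

Call a set of three vertices *odd* if it spans one or three edges. We need two facts.

**(P1)** *If $T$ is an odd triple and $v\notin T$, then some pair in $T$ forms an odd triple with $v$.*

Indeed, each edge inside $T\cup\{v\}$ lies in exactly two of its four triples, so an even number of those triples are odd.

**(P2)** *The odd triples of a prism blow-up are exactly its transversals, meaning the triples with one vertex in each of the three sets $U_i\cup V_i$.*

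This is clear for the complete tripartite graph with parts $U_i\cup V_i$. The prism blow-up is obtained from that graph by exchanging edges and non-edges between $U_1\cup U_2\cup U_3$ and $V_1\cup V_2\cup V_3$. This changes zero or two pairs in each triple, so it preserves parity.

**Lemma 2.** *Let $G$ have $n$ vertices, $m$ edges, $t$ triangles, $\tau$ odd triples and book number at most $b$. Put $\sigma=\sum_v d(v)^2-nm$. Then*
$$
4t=\tau+\sigma, \tag{1}
$$
$$
b\sigma\le(6b-n)t. \tag{2}
$$

*Proof.* For an edge $xy$, let $\gamma(xy)$ be the number of odd triples containing it. The third vertex of such a triple is adjacent to both or neither of $x,y$, so
$$
\gamma(xy)=n-d(x)-d(y)+2d(x,y).
$$
Summing over the edges gives $\sum\gamma(xy)=6t-\sigma$. This sum counts each triangle three times and every other odd triple once, so it also equals $\tau+2t$. This proves (1).

By (P1), the values of $\gamma$ on the three edges of any triangle sum to at least $3+(n-3)=n$. Summing over the triangles gives
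$$
nt\le\sum_{xy\in E(G)}d(x,y)\gamma(xy)\le b(6t-\sigma),
$$
which is (2). ∎

## 3. Finding the prism

**Lemma 3.** *Let $H$ be a graph with between $(1-\eta)n$ and $n$ vertices, all degrees within $3\eta n$ of $n/2$, and book number at most $(1/6+\eta)n$. Suppose that its number of triangles satisfies $0<t(H)\le(1/108+\eta)n^3$. Then there is a prism blow-up $Q$ on $V(H)$, with all six parts of size $\approx n/6$, such that $N_H(v)\approx N_Q(v)$ for every vertex $v$.*

*Proof.* All neighbourhoods and degrees are taken in $H$. Note that $e(H)=n^2/4+O(\eta n^2)$.

**Step 1: every triangle splits $H$ into six nearly equal sets.** Let $x_1x_2x_3$ be any triangle. Classify the vertices of $H$ by their neighbours in this triangle. Let $A_i$ consist of those adjacent to $x_j$ and $x_k$ only, $B_i$ of those adjacent to $x_i$ only, and $Z$ of those adjacent to none or all three. Checking the contribution of each vertex gives
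$$
d(x_1,x_2)+d(x_1,x_3)+d(x_2,x_3)=\sum_{i=1}^3 d(x_i)-|V(H)|+|Z|\ \ge\ \frac n2-9\eta n+|Z|.
$$
Each term on the left is at most $n/6+\eta n$. Hence each is $\approx n/6$, and $|Z|\approx0$. It follows that
$$
|A_i|\approx d(x_j,x_k)\approx n/6,\qquad |B_i|\approx d(x_i)-|A_j|-|A_k|\approx n/6.
$$
In particular, every edge lies either in no triangle or in $\approx n/6$ triangles.

**Step 2: every vertex lies in a triangle.** Start from a triangle $x_1x_2x_3$. Choose in turn a common neighbour $y_1$ of $x_2,x_3$, a common neighbour $y_2$ of $y_1,x_3$, and a common neighbour $y_3$ of $y_1,y_2$. By Step 1 there are at least $n/7$ choices each time. Every outcome $(y_1,y_2,y_3)$ is an ordered triangle, so
$$
t(H)\ge (n/7)^3/6. \tag{3}
$$
Suppose that some $N(v)$ is independent. Then it meets $\sum_{u\in N(v)}d(u)=n^2/4+O(\eta n^2)$ edges, so only $O(\eta n^2)$ edges avoid it. Every triangle contains an edge avoiding $N(v)$. Thus $t(H)=O(\eta n^3)$, contradicting (3).

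**Step 3: choosing a triangle.** Let $P(v)$ be the set of neighbours $u$ of $v$ for which $uv$ lies in no triangle. In the notation of Step 1, $P(x_i)\subseteq B_i$. By Step 2, therefore, $|P(v)|\le n/6+O(\eta n)$ for every $v$.

On the other hand, the number of edges that lie in a triangle is at most
$$
\frac{3t(H)}{n/6-O(\eta n)}\le \frac{n^2}{6}+O(\eta n^2).
$$
At least $n^2/12-O(\eta n^2)$ edges remain, so $\sum_v|P(v)|\ge n^2/6-O(\eta n^2)$. Together with the upper bound on each $|P(v)|$, this gives
$$
\sum_v\Big||P(v)|-\frac n6\Big|=O(\eta n^2).
$$
Each vertex lies in at most $n^2$ triangles. By (3), the average of $\sum_{i}\big||P(x_i)|-n/6\big|$ over all triangles $x_1x_2x_3$ is therefore $O(\eta n)$. Fix a triangle with $|P(x_i)|\approx n/6$ for $i=1,2,3$.

**Step 4: the six parts.** For this triangle put $U_i=A_i$ and $V_i=P(x_i)\subseteq B_i$. These six sets are disjoint and have size $\approx n/6$, so they cover all but $O(\eta n)$ vertices.

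By definition, a vertex of $V_i$ has no neighbour in $N(x_i)$, which contains $V_i\cup U_j\cup U_k$. Applying this to $V_j$ and $V_k$ shows that a vertex $u\in U_i$ has no neighbour in $V_j\cup V_k$. Also, every neighbour of $u$ in $U_i$ is adjacent to the whole triangle $ux_jx_k$, so by Step 1 there are only $O(\eta n)$ such neighbours. Since all degrees are $\approx n/2$, we conclude that
$$
N(u)\approx V_i\cup U_j\cup U_k\quad(u\in U_i),\qquad N(v)\approx U_i\cup V_j\cup V_k\quad(v\in V_i). \tag{4}
$$

**Step 5: the uncovered vertices.** Let $w$ lie outside the six sets. Suppose that it has neighbours $u\in U_i$ and $v\in V_i$ for some $i$. By (4), $N(u)\cup N(v)\approx V(H)$, so
$$
d(w)\le d(w,u)+d(w,v)+O(\eta n)\le n/3+O(\eta n),
$$
a contradiction. Since $d(w)\approx n/2$, it follows that $N(w)\approx W_1\cup W_2\cup W_3$ for some choice of $W_i\in\{U_i,V_i\}$.

The $W_i$ cannot be all $U$'s or all $V$'s, since by (4) an edge from $w$ to $W_1$ would then lie in $\approx n/3$ triangles. The other six choices are exactly the six neighbourhoods in (4). Add each uncovered vertex to the corresponding part. The parts change by $O(\eta n)$ vertices, so (4) now holds for every vertex. Let $Q$ be the prism blow-up with these parts. ∎

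## 4. Proof of Theorem 1

Define
$$
\rho(v)=\lfloor n^2/4\rfloor-d(v)\big(n-d(v)\big)\ge0,\qquad g(x)=x^2(n-2x).
$$
Since $g'(x)=-6x(x-n/3)$, the function $g$ is strictly decreasing on $[n/3,\infty)$. Also $g(n/3)=n^3/27$ and $g(2b)=4b^2(n-4b)$. Using $\sum_v d(v)=2m$, we can write the quantity $\sigma$ of Lemma 2 as
$$
\sigma=\sum_v\rho(v)+n\big(m-\lfloor n^2/4\rfloor\big)\ge\sum_v\rho(v)\ge0.
$$
By (1), the inequality of Theorem 1 is thus equivalent to $\tau+\sum_v\rho(v)\ge g(2b)$.

Mantel's theorem gives $t>0$, so (2), applied with $\lfloor b\rfloor$ in place of $b$, gives $\lfloor b\rfloor\ge n/6$. If $b$ is not an integer, the theorem for $\lfloor b\rfloor$ therefore gives strict inequality for $b$. So let $b$ be an integer. The graph $S_{b,n}$ attains equality, and it suffices to assume
$$
\tau+\sum_v\rho(v)\le g(2b) \tag{5}
$$
and deduce that $G\cong S_{b,n}$.

**Removing the vertices of atypical degree.** By (2), $\sigma\le36\varepsilon t=\eta^5t$. By (1) and (5), $4t\le n^3/27+\eta^5t$, so $t\le(1/108+\eta)n^3$. Put
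$$
R=\{v:\rho(v)>\eta^2n^2\},\qquad r=|R|,\qquad H=G-R.
$$
Then $\eta^2n^2r\le\sigma\le\eta^5t$, so $rn^2\le\eta^3t$. Consequently $r\le\eta^3n$. Moreover, at most $rn^2<t$ triangles meet $R$, so $H$ contains a triangle.

The quantity $(d(v)-n/2)^2$ equals $\rho(v)$ if $n$ is even and $\rho(v)+1/4$ if $n$ is odd. In the odd case, $1\le6b-n\le\eta n$. In both cases, every $v\notin R$ satisfies $|d(v)-n/2|\le2\eta n$, so its degree in $H$ is within $3\eta n$ of $n/2$.

Lemma 3 now gives a prism blow-up $Q$ on $V(H)$ with parts $U_i,V_i$. Put $a_i=|U_i|+|V_i|\approx n/3$, and order the indices so that $a_1\ge a_2\ge a_3$. Call a pair in $V(H)$ *wrong* if it is an edge of exactly one of $H$ and $Q$, and let $f$ be the number of wrong pairs. Each vertex lies in $O(\eta n)$ wrong pairs, so $f=O(\eta n^2)$.

**Counting odd triples.** We find three disjoint families of odd triples in $G$. We use throughout that each pair lies in at most $a_1$ transversals of $Q$.

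* *Transversals containing no wrong pair.* These are odd by (P2), and there are at least $a_1a_2a_3-a_1f$ of them.

* *Non-transversal triples in $V(H)$ containing exactly one wrong pair.* These are even in $Q$, and hence odd in $G$. Each wrong pair is the only wrong pair in at least $n-O(\eta n)$ triples of $V(H)$, of which at most $a_1$ are transversals. This family therefore has at least $(n-a_1-O(\eta n))f$ members.

* *Odd triples with exactly one vertex in $R$.* Fix $v\in R$ and add it to $Q$, joining it to its $G$-neighbours in $V(H)$. By (P1) and (P2), every transversal contains a pair that forms an odd triple with $v$ in this graph. There are thus at least $a_1a_2a_3/a_1=a_2a_3$ such pairs. Each one that is not wrong also forms an odd triple with $v$ in $G$. This family therefore has at least $r(a_2a_3-f)$ members.

Put $s=a_1+r$. Adding the three bounds gives
$$
\tau\ge sa_2a_3+\big(n-2a_1-r-O(\eta n)\big)f\ge sa_2a_3+\frac{nf}{4}.
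$$
Since $s+a_2+a_3=n$ and $s\ge a_2\ge a_3$, we have $s\ge n/3$ and
$$
sa_2a_3=g(s)+s(s-a_2)(s-a_3).
$$
Finally, $\sum_v\rho(v)\ge\eta^2n^2r$. Substituting these into (5) yields
$$
\eta^2n^2r+\frac{nf}{4}+s(s-a_2)(s-a_3)\ \le\ g(2b)-g(s). \tag{6}
$$
All three terms on the left are nonnegative.

**Using the book number.** At most $b|U_2||U_3|$ triples in $U_1\times U_2\times U_3$ are triangles of $G$. Each of the others contains a wrong pair, so
$$
|U_1||U_2||U_3|\le b|U_2||U_3|+f\max_i|U_i|.
$$
As all parts have size $\approx n/6$, this gives $|U_1|\le b+7f/n$. By symmetry,
$$
|U_i|,\,|V_i|\le b+7f/n\qquad(i=1,2,3). \tag{7}
$$
Hence $s\le2b+h$, where $h=r+14f/n=O(\eta n)$.

For $2b\le x\le 2b+h$ we have $x\le n/2$, and so $|g'(x)|\le3n(2\varepsilon n+h)$. Using $h^2\le2r^2+2(14f/n)^2$, and then $r\le\eta^3n$ and $f=O(\eta n^2)$, we obtain
$$
\begin{aligned}
g(2b)-g(s)&\le g(2b)-g(2b+h)\le 3nh(2\varepsilon n+h)\\
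&=O\big(\varepsilon n^2r+\varepsilon nf+nr^2+f^2/n\big)\\
&=O(\eta)\cdot\Big(\eta^2n^2r+\frac{nf}{4}\Big).
\end{aligned}
$$
For small $\eta$, comparison with (6) forces $r=f=0$. That is, $G=Q$.

**The part sizes.** Now (7) says that every part has size at most $b$. Thus $n/3\le s=a_1\le2b$, and the right side of (6) is negative unless $s=2b$. So $s=2b$, and (6) gives $(s-a_2)(s-a_3)=0$. Since $s\ge a_2\ge a_3$, we get $a_1=a_2=2b$. Hence $U_1,V_1,U_2,V_2$ all have size $b$.

Counting the edges of $Q$ now gives
$$
m=(2b+|U_3|)(2b+|V_3|).
$$
The two factors sum to $n$ and $m\ge\lfloor n^2/4\rfloor$, so they differ by at most one. Therefore $G\cong S_{b,n}$. ∎
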